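\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Cent}{\operatorname{Cent}}

\title{McKay correspondence for coisotropic subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

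Consider a complex symplectic vector space $V$, a finite group
$G\subset Sp(V)$ and a crepant resolution $Y\to V/G$. Following ideas
of Y. Ito and M. Reid (\cite{IR}, \cite{R}), D. Kaledin \cite{K}
showed that the monomial valuation attached to an element $g\in G$ is
the order of vanishing along a subvariety $Z_g\subset Y$. He also
showed that these subvarieties, one for each conjugacy class, form a
basis of the Borel--Moore homology of $Y$.

Many other invariants of $Y$ are now known in terms of $G$. Hodge
numbers are given by motivic integration (\cite{Ba}, \cite{DL},
\cite{Ya}), the cohomology ring was computed in \cite{GK}, and the
derived category in \cite{BK}. There are parallel results with no
group present. Birational compact hyperk\"ahler manifolds are
deformation equivalent \cite{Hu}, and if they are projective, their
Chow rings are isomorphic \cite{Ri}. These results compare classes of
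cycles or of sheaves, whereas Kaledin's theorem names actual
subvarieties. This suggests two questions.
\begin{enumerate}
\item Which subvarieties of a symplectic variety can be named
independently of the birational model?
\item What can be said about their geometry, given that they are
usually very singular?
\end{enumerate}

Our answer to the first question is that all coisotropic subvarieties
can be so named. Throughout, a \emph{symplectic variety} is a smooth
irreducible complex variety with an algebraic symplectic form.
Subvarieties are closed and irreducible. A subvariety is
\emph{coisotropic} (resp.\ \emph{Lagrangian}) if its general tangent
space is.

\begin{main}\label{A}
Let $\varphi:Y\dashrightarrow Y'$ be a dominant rational map between
symplectic varieties of the same dimension, with
$\varphi^*\omega'=\lambda\omega$ for some $\lambda\in\C^*$. Assume
that the closure of its graph is proper over $Y$.

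For every coisotropic subvariety $Z\subset Y$ of codimension $c\geq1$,
the order of vanishing along $Z$ restricts on $\C(Y')$ to the order of
vanishing along a coisotropic subvariety $\varphi_\sharp Z\subset Y'$
of codimension $c$. The operation $\varphi_\sharp$ respects
composition.

If $\varphi$ is birational and its graph closure is also proper over
$Y'$, then $\varphi_\sharp$ is a bijection, and $Z\times\PP^{c-1}$ is
birational to $\varphi_\sharp Z\times\PP^{c-1}$.
\end{main}

The point is that $Z$ may lie in the indeterminacy locus. The theorem
applies to any two birational projective hyperk\"ahler manifolds, to
their rational self-maps, and to any two symplectic resolutions of one
singularity. The closest earlier construction known to us is
N.~C.~Leung's Legendre transformation of Lagrangian subvarieties under
a Mukai flop \cite{Le}. We need no factorization of $\varphi$ into
flops.

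For a quotient, fixed loci have to be taken into account.

\begin{main}\label{B}
Let a finite group $G$ act faithfully and symplectically on a
quasi-projective symplectic variety $M$, and let $Y\to M/G$ be a
proper crepant resolution. Coisotropic subvarieties $Z\subset Y$ are
in natural bijection with $G$-orbits of pairs $(g,W)$, where $g\in G$
and $W$ is a coisotropic subvariety of a component $M_0$ of $M^g$. The
subvarieties $Z$ and $W$ have the same image in $M/G$, and
$$
\codim_YZ=\codim_{M_0}W+\tfrac12\codim_MM_0 .
$$
\end{main}

Kaledin's cycles correspond to the pairs $(g,V^g)$. We prove an
equivariant version of Theorem~\ref{B}, and this gives information on
subvarieties that are not coisotropic.

Call $\pi:Y\to X$ a \emph{conical resolution of weight $l>0$} if $\pi$
is proper, birational and $\C^*$-equivariant, $X$ is normal and
affine, the action contracts $X$ to a point $o$ as $t\to0$, and $Y$
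carries a symplectic form with $t^*\omega=t^l\omega$.

\begin{main}\label{C}
Let $Y\to X$ be a conical resolution of weight $l$.
\begin{enumerate}
\item If $Y'\to X$ is another one, for the same action and the same
form, then the components of $Y^{\C^*}$ and of $Y'^{\,\C^*}$ are in
natural bijection. Corresponding components are stably birational.
\item Suppose that $X=V/G$, and that the action comes from a linear
action on $V$ with positive weights which commutes with $G$. Put
$\gamma=\exp(2\pi i/l)\in\C^*$. The components of $Y^{\C^*}$ are in
natural bijection with the conjugacy classes of those $g\in G$ for
which $V^{\gamma g}=0$. The component attached to $g$ is stably
birational to $V/\Cent_G(g)$.
\item If in addition $Y\to V/G$ is projective, then
$$
\sum_j\dim H_j(Y^{\C^*},\Q)\,q^j=\sum_{[g]}q^{\dim V^{\gamma g}},
$$
where $[g]$ runs over all conjugacy classes of $G$.
\end{enumerate}
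\end{main}

For the Hilbert scheme of points in $\C^2$, part (iii) is the formula
of A. Buryak and B. Feigin \cite{BF} for quasi-homogeneous Hilbert
schemes. Part (ii) then labels their components by partitions with no
part divisible by $l$.

Our last result concerns the second question. Let $Z\subset Y$ be
Lagrangian, and let $f$ be a function which is regular near $Z$ and
vanishes to order $m$ along it. On the smooth part of $Z$, the
conormal bundle is the tangent bundle. So the leading term of $f$ is a
section $\sigma(f)$ of $S^mT_Z$ there. The symplectic structure forces
this tensor to behave well at the singularities of $Z$.

\begin{main}\label{D}
For every Lagrangian subvariety $Z$ of a symplectic variety $Y$ of
dimension $2n$, the tensor $\sigma(f)$ is regular on the whole smooth
locus $Z^\circ$ of the normalization of $Z$. Put
$S(Z)=\bigoplus_mH^0(Z^\circ,S^mT)$.
\begin{enumerate}
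\item If a birational morphism $Y\to X$ contracts $Z$ to a point, then
$S(Z)$ generates the function field of $T^*Z^\circ$.
\item If $Z$ lies in a fiber of a Lagrangian fibration $Y\to B$, then
$S(Z)$ contains $n$ algebraically independent Poisson commuting
elements.
\end{enumerate}
\end{main}

Thus every Lagrangian component of a fiber of a symplectic resolution
has a big tangent sheaf after normalization, and every Lagrangian
component of a fiber of a Lagrangian fibration gives a completely
integrable system. For smooth $Z$ this is the familiar degeneration to
the normal cone, used in \cite{DEL} and \cite{AV}. The content of
Theorem~\ref{D} is that no hypothesis on the singularities is needed.

These results do not settle the main open problem of the subject, the
derived McKay correspondence for arbitrary $G\subset SL(V)$. Our
method depends on the symplectic form and says nothing about that
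case. We also do not prove that the components in Theorem~\ref{D}~(i)
are rationally connected; bigness of the tangent sheaf does not imply
this.

\medskip\noindent
The sections are as follows.
\begin{itemize}
\item Section 1 collects the facts on valuations that we use,
including a local version of Kaledin's extremal property of monomial
valuations.
\item Section 2 introduces coisotropic valuations and proves
Theorem~\ref{A}.
\item Section 3 classifies these valuations on a quotient and proves
Theorem~\ref{B}.
\item Section 4 treats fixed loci and proves Theorem~\ref{C}.
\item Section 5 proves Theorem~\ref{D}. It is independent of Sections
2--4.
\end{itemize}

\subsection*{Outline of the proofs.}
The argument of \cite{K} uses one number attached to a valuation, its
discrepancy. Up to a shift by $1$, this is the order of vanishing of
$\omega^n$. We use the orders of all the powers $\omega^k$, or
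equivalently the elementary divisors of $\omega$. The top power bounds
the codimension of the center from above. The lower powers determine
the rank of $\omega$ on the center, and so bound its codimension from
below. When the exponents of the elementary divisors are all $0$ or
$1$, the two bounds meet, and the valuation is determined by its
center. This condition on the exponents involves only the function
field and the form. In the presence of a group, the same two
inequalities are combined with ramification theory, as in \cite{IR}
and \cite{K}.

For Theorem~\ref{D}, the difficulty is along divisors where the
normalization of $Z$ ramifies. Near such a divisor, two sheets of $Z$
differ by the differential of a function. This fixes the direction in
which they approach each other, and the Schwarz lemma in that direction
gives the vanishing we need.

\section{Valuations and differential forms}

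\subsection{The order of a form.}
Let $K$ be the function field of a complex variety of dimension $N$.
By a \emph{valuation} we mean a surjective valuation $v:K^*\to\Z$,
trivial on $\C$, whose residue field $k_v$ has transcendence degree
$N-1$. We write $O_v\supset\m_v$ for its ring and maximal ideal. Its
center on a model of $K$, when it exists, is regarded as a subvariety.
For a subvariety $Z\neq Y$ of a smooth variety $Y$, we write $v_Z$ for
the order of vanishing along $Z$. The residue field of $v_Z$ is the
function field of $Z\times\PP^{\codim Z-1}$.

Let $\Omega_v\subset\Omega^1_{K/\C}$ be the $O_v$-module spanned by
the forms $df/f$ with $f\in K^*$. Choose a uniformizer $u$ and
elements $t_2,\dots,t_N\in O_v$ lifting a transcendence basis of
$k_v$. Then $du/u,dt_2,\dots,dt_N$ is a basis of $\Omega_v$. For a
non-zero rational $i$-form $\alpha$, put
$$
v(\alpha)=\max\{p\mid\alpha\in u^p\Lambda^i\Omega_v\}.
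$$
Then $v(\alpha\wedge\beta)\geq v(\alpha)+v(\beta)$ and
$v(df)\geq v(f)$.

\begin{lemma}\label{order}\mbox{}
\begin{enumerate}
\item Let $v$ have center $Z$ on a smooth model $Y$, and let $\alpha$
be a regular form on $Y$. Then $v(\alpha)\geq0$, with equality if and
only if $\alpha$ has non-zero restriction to the smooth part of $Z$.
\item Let $L/K$ be finite, and let $w$ be a valuation of $L$ with
$w|_K=ev$. Then $w(\alpha)=e\,v(\alpha)$ for every form $\alpha$ over
$K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\alpha$ in terms of $du=u\cdot du/u$ and the $dt_j$, with
coefficients in $O_v$. This shows that $v(\alpha)\geq0$, with equality
exactly when the image of $\alpha$ in $\Omega^i_{k_v/\C}$ is non-zero.
In characteristic $0$, the forms over $\C(Z)$ inject into the forms
over $k_v$.

(ii) If $u'$ is a uniformizer of $w$, then $u=\epsilon u'^{\,e}$ for a
unit $\epsilon$. Hence $du/u=e\,du'/u'+d\epsilon/\epsilon$, and the
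basis $du/u,dt_2,\dots,dt_N$ of $\Omega_v$ is also a basis of
$\Omega_w$.
\end{proof}

\subsection{Monomial valuations.}
Let $Z$ be a subvariety of codimension $d\geq1$ in a smooth variety
$Y$. Choose generators $z_1,\dots,z_d$ of the maximal ideal of
$\OO_{Y,Z}$ and positive integers $a_1,\dots,a_d$. Let $I_p$ be the
ideal generated by the monomials $z^\beta$ with
$\sum a_j\beta_j\geq p$, and put $v_a(f)=\max\{p\mid f\in I_p\}$. If
$\gcd(a_j)=1$, this defines the \emph{monomial valuation} with weights
$a_j$. Its residue field is purely transcendental over $\C(Z)$. If all
the weights are $1$, then $v_a=v_Z$.

The next lemma is a local form of the extremal property proved in
\cite[Section 2]{K}. We include a short proof.

\begin{lemma}\label{mon}
Let $\Theta$ generate the canonical bundle of $Y$ at the generic point
of $Z$. Let $v$ be a valuation with center $Z$ such that
$v(z_j)\geq a_j$ for all $j$. Then $v(\Theta)\geq\sum a_j$, with
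equality if and only if $v=v_a$.
\end{lemma}

\begin{proof}
Lift a transcendence basis of $\C(Z)$ to elements $t_k\in\OO_{Y,Z}$.
Up to a unit,
$$
\Theta=z_1\cdots z_d\cdot\frac{dz_1}{z_1}\wedge\dots\wedge
\frac{dz_d}{z_d}\wedge\bigwedge_kdt_k .
$$
This gives the inequality. Equality holds exactly when $v(z_j)=a_j$
and the forms $dz_j/z_j$, $dt_k$ are a basis of $\Omega_v$. The last
condition means that the dual derivations $D_j=z_j\partial/\partial
z_j$ and $\partial/\partial t_k$ never decrease $v$. They preserve
every $I_p$, so equality holds for $v=v_a$.

Conversely, assume equality. The $D_j$ then act on the graded ring
$\bigoplus\m_v^p/\m_v^{p+1}$. They kill its subfield $\C(Z)$, since
$D_j$ maps $\OO_{Y,Z}$ into the maximal ideal. The initial forms of
the $z^\beta$ are non-zero common eigenvectors with distinct
eigenvalues $\beta$. Hence they are linearly independent over $\C(Z)$.
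It follows that $I_p/I_{p+1}\to\m_v^p/\m_v^{p+1}$ is injective for all
$p$, so that $v=v_a$.
\end{proof}

\subsection{Inertia.}\label{inertia}
Let a finite group $G$ act faithfully on a function field $L$. Let $w$
be a valuation of $L$, and write $w|_{L^G}=ev$; we say that $w$
\emph{lies over} $v$. We use the following standard facts (see
\cite{Se}). The group $G$ permutes the valuations over $v$
transitively. The field $k_v$ is the subfield of $k_w$ fixed by the
stabilizer of $w$. The elements of the stabilizer that act trivially
on $k_w$ form the inertia group, which is cyclic of order $e$. It has a
unique generator $g_w$ such that
\begin{equation}\label{gw}
g_w^*f/f\equiv\exp\bigl(2\pi i\,w(f)/e\bigr)\mod\m_w,\qquad f\in L^*.
\end{equation}
Let $H\subset G$ be normal, and let $w'$ be the valuation of $L^H$
under $w$. Applying \eqref{gw} to $f\in L^H$ shows that $g_{w'}$ is
the image of $g_w$ in $G/H$.

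\section{Coisotropic valuations}

\subsection{The type of a valuation.}
Suppose that $K$ has transcendence degree $2n$, and that $\omega$ is a
rational $2$-form with $\omega^n\neq0$. By the normal form for
alternating forms over a discrete valuation ring, $\Omega_v$ has a
basis $\alpha_j,\beta_j$ in which
$$
\omega=\sum_{j=1}^nu^{d_j}\alpha_j\wedge\beta_j,\qquad
d_1\leq\dots\leq d_n .
$$
We have $v(\omega^k)=d_1+\dots+d_k$, so the $d_j$ do not depend on the
basis.

\begin{defn}
The sequence $(d_1,\dots,d_n)$ is the \emph{type} of $v$. The
valuation $v$ is \emph{coisotropic of codimension $c$}, where
$1\leq c\leq n$, if its type consists of $n-c$ zeros followed by $c$
ones.
\end{defn}

Applying Lemma~\ref{order} to the powers of $\omega$ gives the
following.

\begin{lemma}\label{type}\mbox{}
\begin{enumerate}
\item If $v$ has center $Z$ on a symplectic variety $(Y,\omega)$, then
all $d_j\geq0$. The number of zeros among the $d_j$ is half the
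generic rank of $\omega|_Z$.
\item In a finite extension with ramification index $e$, the type is
multiplied by $e$.\qed
\end{enumerate}
\end{lemma}

We will also use a fact from linear algebra. If $U$ is a subspace of
codimension $b$ in a symplectic space of dimension $2m$, then
\begin{equation}\label{lin}
\tfrac12\operatorname{rk}(\omega|_U)\geq m-b,
\end{equation}
with equality if and only if $U$ is coisotropic. Indeed, the kernel of
$\omega|_U$ is $U\cap U^\perp$, and $\dim U^\perp=b$.

\subsection{Centers on a symplectic variety.}

\begin{prop}\label{smooth}
Let $Y$ be a symplectic variety, and let $c\geq1$. The map
$Z\mapsto v_Z$ is a bijection from the coisotropic subvarieties of
codimension $c$ in $Y$ to the coisotropic valuations of codimension
$c$ that have a center on $Y$.
\end{prop}

\begin{proof}
Let $Z$ be coisotropic of codimension $c$. By Lemma~\ref{type}~(i) and
\eqref{lin}, the type of $v_Z$ has $n-c$ zeros and $c$ positive
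entries. By Lemma~\ref{mon}, the entries add up to $v_Z(\omega^n)=c$.
So the positive entries equal $1$.

Conversely, let $v$ be coisotropic of codimension $c$, with center $Z$
of codimension $b$. Lemma~\ref{type}~(i) and \eqref{lin} give
$n-c\geq n-b$. Lemma~\ref{mon}, with all weights $1$, gives
$c=v(\omega^n)\geq b$. Hence both are equalities. The first says that
$Z$ is coisotropic, and the second that $v=v_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The extension $\C(Y)/\C(Y')$ is finite, so $v_Z|_{\C(Y')}=ev'$ for a
valuation $v'$. The constant $\lambda$ does not affect types. By
Lemma~\ref{type}~(ii), the type $(0,\dots,0,1,\dots,1)$ of $v_Z$ is
$e$ times the type of $v'$. Therefore $e=1$, and $v'$ is coisotropic
of codimension $c$.

By the valuative criterion, $v_Z$ has a center on the closure of the
graph. So $v'$ has a center $\varphi_\sharp Z$ on $Y'$. By
Proposition~\ref{smooth}, this center is coisotropic of codimension
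$c$, and $v'=v_{\varphi_\sharp Z}$.

Restriction of valuations respects composition. In the birational
case, $(\varphi^{-1})_\sharp$ is therefore inverse to
$\varphi_\sharp$. The last assertion follows by computing the residue
field of $v_Z=v_{\varphi_\sharp Z}$ on both models.
\end{proof}

\begin{remark}
The hypothesis on $Z$ cannot be dropped. Under the Mukai flop of
$T^*\PP^2$, the valuation of a point of the zero section acquires as
its center a line in the dual plane.
\end{remark}

\section{Quotients by finite groups}

\subsection{Pairs and their weights.}
Let a finite group $G$ act faithfully and symplectically on a
symplectic variety $M$ of dimension $2n$. The components of each fixed
locus $M^g$ are disjoint symplectic varieties. Let $W\neq M$ be a
subvariety of one such component $M_0$. Write
$$
\dim M_0=2m,\qquad b=\codim_{M_0}W,\qquad c(g,W)=n-m+b .
$$
We call $(g,W)$ a \emph{coisotropic pair} if $W$ is coisotropic in
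$M_0$.

Let $e$ be the order of $g$. Since $g$ acts trivially on $\C(W)$, the
maximal ideal of $\OO_{M,W}$ has a minimal system of generators $z_j$
with
$$
g^*z_j=\exp(2\pi i\,a_j/e)\,z_j,\qquad 0<a_j\leq e .
$$
Exactly $b$ of the $a_j$ equal $e$. The other $2(n-m)$ come from the
normal bundle of $M_0$, which is symplectic, so they are permuted by
$a\mapsto e-a$. Therefore
\begin{equation}\label{sum}
\sum a_j=e\cdot c(g,W).
\end{equation}
The number $\delta=\gcd(a_j)$ divides $e$, by the same description.
The element $g^{e/\delta}$ acts trivially on the tangent spaces of $M$
along $M_0$, hence on $M$. Thus $\delta=1$.

\subsection{Classification.}

\begin{prop}\label{pairs}
Consider the valuations $w$ of $\C(M)$ that have a center on $M$ and
lie over a coisotropic valuation $v$ of $\C(M)^G$. The map
$$
w\mapsto(g_w,\ \text{center of }w)
$$
is a $G$-equivariant bijection from this set to the set of coisotropic
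pairs. The valuation corresponding to $(g,W)$ is monomial with weights
$a_j$, and $v$ has codimension $c(g,W)$.
\end{prop}

\begin{proof}
Let $w$ be such a valuation, with center $W$. Let $c$ be the
codimension of $v$, and put $g=g_w$. The order $e$ of $g$ is the
ramification index. Since $g$ fixes $w$ and acts trivially on
$k_w\supset\C(W)$, the subvariety $W$ lies in a component $M_0$ of
$M^g$.

By Lemma~\ref{type}~(ii), the type of $w$ consists of $n-c$ zeros and
$c$ entries equal to $e$. Lemma~\ref{type}~(i) and \eqref{lin},
applied inside $M_0$, give $n-c\geq m-b$. In other words,
$$
c(g,W)\geq c .
$$
On the other hand, $w(z_j)>0$, and $w(z_j)\equiv a_j\pmod e$ by
\eqref{gw}. Thus $w(z_j)\geq a_j$. Lemma~\ref{mon} and \eqref{sum}
give
$$
ec=w(\omega^n)\geq\sum a_j=e\cdot c(g,W).
$$
So both inequalities are equalities. The first shows that $W$ is
coisotropic in $M_0$. The second shows that $w$ is the monomial
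valuation with weights $a_j$, for any choice of the $z_j$. Hence the
map is well defined and injective. It is clearly equivariant.

Now let $(g,W)$ be a coisotropic pair. Put $c=c(g,W)$, and let $w$ be
the monomial valuation with weights $a_j$. The element $g$ preserves
each ideal $I_p$ and acts on $I_p/I_{p+1}$ by $\exp(2\pi ip/e)$.
Therefore $g$ lies in the inertia group of $w$, and $e$ divides the
ramification index $e'$.

Since $W$ is coisotropic in $M_0$, the type of $w$ has exactly
$m-b=n-c$ zeros. The other $c\geq1$ entries are positive multiples of
$e'$, by Lemma~\ref{type}. They add up to $w(\omega^n)=ec$, by
Lemma~\ref{mon} and \eqref{sum}. Hence $e'=e$, and all these entries
equal $e$. So $w$ lies over a coisotropic valuation of codimension
$c$, and $g_w=g$.
\end{proof}

\subsection{Crepant resolutions.}
Let $M$ be quasi-projective, and let $Y\to M/G$ be a proper crepant
resolution. The form $\omega$ extends to a symplectic form on $Y$
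(\cite{Be}). Suppose that $G$ is normal in a finite group $\wt G$ of
symplectic automorphisms of $M$, and that the action of
$\Gamma=\wt G/G$ on $M/G$ lifts to $Y$.

\begin{theorem}\label{equiv}
For every $\gamma\in\Gamma$, the coisotropic pairs $(\gamma,Z)$ in $Y$
are in natural bijection with the $G$-orbits of coisotropic pairs
$(h,W)$ in $M$ such that $h\in\wt G$ maps to $\gamma$. Corresponding
pairs have the same image in $M/G$, and $c(\gamma,Z)=c(h,W)$.
\end{theorem}

\begin{proof}
Put $K_0=\C(M)^{\wt G}=\C(Y)^\Gamma$. Apply Proposition~\ref{pairs} to
$(Y,\Gamma)$ and to $(M,\wt G)$. The pairs in $Y$ correspond to the
valuations $w$ of $\C(Y)$ which have a center on $Y$ and lie over a
coisotropic valuation of $K_0$. The pairs in $M$ correspond in the
same way to valuations $\wt w$ of $\C(M)$.

Both $M$ and $Y$ are proper over $M/G$, so the existence of a center
can be tested on $M/G$. Hence restriction identifies the $G$-orbits of
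the $\wt w$ with the $w$. By Subsection~\ref{inertia}, $g_{\wt w}$
maps to $g_w$. Both images in $M/G$ equal the center of $w$, and both
numbers $c$ equal the codimension of the valuation of $K_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $\wt G=G$ in Theorem~\ref{equiv}, and match the remaining pair
$(1,M)$ with $Z=Y$.
\end{proof}

\section{Fixed loci of conical resolutions}

\subsection{Fixed components and Lagrangian subvarieties.}
Let $\pi:Y\to X$ be a conical resolution of weight $l$ and dimension
$2n>0$. The element $\gamma=\exp(2\pi i/l)$ acts symplectically, so
the components of $Y^\gamma$ are symplectic varieties. For a component
$F$ of $Y^{\C^*}$, put
$$
Z_F^\circ=\{y\in Y^\gamma\mid\lim_{t\to\infty}ty\in F\},
$$
and let $Z_F$ be its closure. By Bia\l ynicki-Birula's theorem
\cite{BB}, $Z_F^\circ$ is a Zariski locally trivial bundle of affine
spaces over $F$. Its tangent space at $y\in F$ is the sum of the
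weight spaces of $T_yY^\gamma$ of weight $\leq0$. For $l=1$ the
following argument is well known; see \cite{Na}.

\begin{lemma}\label{core}
The map $F\mapsto(\gamma,Z_F)$ is a bijection from the components of
$Y^{\C^*}$ to the coisotropic pairs $(\gamma,Z)$ with $\pi(Z)=o$ and
$c(\gamma,Z)=n$.
\end{lemma}

\begin{proof}
The condition $c(\gamma,Z)=n$ says that $Z$ is Lagrangian in a
component of $Y^\gamma$.

At $y\in F$, the weights of $T_yY^\gamma$ are multiples of $l$, and
$\omega$ pairs the weight $a$ with $l-a$. So it pairs the weights
$\leq0$ with the weights $>0$, and $Z_F$ has half the dimension of the
component containing it. Over an affine open subset of $F$, all
regular forms on $Z_F^\circ$ have weights $\leq0$. Since $\omega$ has
weight $l>0$, it vanishes there. Thus $Z_F$ is Lagrangian.

A point of $Y$ has a limit as $t\to\infty$ exactly when it lies in the
complete variety $\pi^{-1}(o)$. So the $Z_F^\circ$ partition
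$Y^\gamma\cap\pi^{-1}(o)$. By dimension, every Lagrangian subvariety
contained in this set is one of the $Z_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}~(i)]
Let $\Gamma$ be the group of automorphisms of $X$ generated by
$\gamma$. By Lemma~\ref{core} and Proposition~\ref{pairs}, the
components $F$ correspond to the valuations $w$ of $\C(X)$ which are
centered at $o$, lie over a coisotropic valuation of $\C(X)^\Gamma$ of
codimension $n$, and satisfy $g_w=\gamma$. This description does not
involve $Y$.

The valuation $w$ is monomial with center $Z_F$. So $k_w$ is purely
transcendental over $\C(Z_F)$, and hence over $\C(F)$. Therefore $w$
determines the stable birational class of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}~(ii)]
Apply Theorem~\ref{equiv} to $M=V$ and to the group $\wt G$ generated
by $G$ and $\gamma$. The pairs in Lemma~\ref{core} correspond to the
$G$-orbits of coisotropic pairs $(\gamma g,\{0\})$. The point $0$ is
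coisotropic in $V^{\gamma g}$ exactly when $V^{\gamma g}=0$, and then
$c=n$. Since $\gamma$ commutes with $G$, the orbits are the conjugacy
classes of such $g$.

Let $\wt w$ be the valuation of the pair $(\gamma g,\{0\})$. Its
stabilizer in $G$ is $\Cent_G(g)$. Let $T\cong\C^*$ act on the
eigenspaces of $\gamma g$ in $V$ with the weights $a_j$. This action
commutes with $\Cent_G(g)$, and $k_{\wt w}=\C(V)^T$ equivariantly.
Hence
$$
k_w=\C\bigl(V/\Cent_G(g)\bigr)^T .
$$
A variety with a non-trivial $\C^*$-action is birational to the
product of its rational quotient and a line. So $F$ is stably
birational to $V/\Cent_G(g)$.
\end{proof}

\begin{remark}
Every irreducible component of $\pi^{-1}(o)$ is the closure of a
bundle of affine spaces over some $F$. Thus for $X=V/G$ all these
components, of whatever dimension, are unirational.
\end{remark}

\subsection{Homology.}
Assume now that $X=V/G$ and that $\pi$ is projective. We write
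$H^{BM}$ for rational Borel--Moore homology, and use two published
results.

First, $Y\times_XY$ is isotropic in $Y\times Y$ for the form
$p_1^*\omega-p_2^*\omega$ (\cite[Section 2]{K2}).

Second, let $p:Y_1\to X_1$ be projective, surjective and semismall,
with $Y_1$ smooth. Call a subvariety $Z\subset Y_1$ \emph{maximal} if
$2\codim Z=\codim p(Z)$. Over a dense open part of $S=p(Z)$, the
top-dimensional components of the fibers span a local system. Its
intersection complex is a direct summand of $Rp_*\Q[\dim Y_1]$
(\cite{dCM}). It follows that the classes of maximal subvarieties are
linearly independent in $H^{BM}(Y_1)$. Indeed, given a relation, pick
an image $S$ which is maximal under inclusion among those occurring,
and shrink $X_1$ around the generic point of $S$. The terms that
remain are independent sections of this local system.

\begin{proof}[Proof of Theorem~\ref{C}~(iii)]
Let $Y_1$ be a component of $Y^\gamma$, of dimension $2m$. The variety
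$Y_1\times_XY_1$ is isotropic in the symplectic variety
$Y_1\times Y_1$, so it has dimension at most $2m$. Thus
$Y_1\to\pi(Y_1)$ is semismall.

Every point of $Y$ has a limit as $t\to0$. The resulting
Bia\l ynicki-Birula decompositions of $Y$ and $Y_1$ are filtrable and
have smooth projective bases, so they split Borel--Moore homology. As
we saw in Lemma~\ref{core}, the fibers in $Y_1$ all have dimension
$m$. Therefore
\begin{equation}\label{bb}
H^{BM}_{2m+j}(Y_1)\cong\bigoplus_{F\subset Y_1}H_j(F,\Q),\qquad
\dim H_\bullet(Y^{\C^*},\Q)=\dim H^{BM}_\bullet(Y).
\end{equation}
By \cite{K}, the last number is the number of conjugacy classes of
$G$.

Let $g\in G$, and write $\dim V^{\gamma g}=2k$. By
Theorem~\ref{equiv}, the pair $(\gamma g,V^{\gamma g})$ gives a
subvariety $Z$ of some component $Y_1$; if $\gamma g=1$, we take
$Z=Y$. We have $c(\gamma,Z)=n-k$, so $Z$ has codimension $m-k$ in
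$Y_1$. Also $\dim\pi(Z)=2k$. Thus $Z$ is maximal, and its class lies
in $H^{BM}_{2m+2k}(Y_1)$.

Distinct conjugacy classes give distinct subvarieties, hence
independent classes. By \eqref{bb}, $\dim H_{2k}(Y^{\C^*},\Q)$ is at
least the number of conjugacy classes with $\dim V^{\gamma g}=2k$. The
totals agree, so all these inequalities are equalities, and there is
no odd homology.
\end{proof}

The proof shows that these subvarieties form a basis of
$H^{BM}_\bullet(Y^\gamma)$.

\section{Leading terms along a Lagrangian subvariety}

\subsection{A local normal form.}
Let $Z\subset Y$ be Lagrangian, let $\nu:Z^\nu\to Z$ be the
normalization, and let $D\subset Z^\nu$ be a prime divisor. We have to
show that the rational tensor $\sigma(f)$ has no pole along $D$. It is
enough to do so in an analytic neighborhood of one point $p\in D$. We
will move $p$ along $D$ whenever this is convenient.

Choose $p$ with the following properties. The varieties $Z^\nu$ and
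$D$ are smooth at $p$, and $\nu|_D$ is an immersion there. Near $p$,
the complement of $D$ maps into the smooth part of $Z$. The Gauss map
$q\mapsto T_{\nu(q)}Z$ extends holomorphically to $p$. The last
condition can be met because a rational section of a Grassmann bundle
over a normal variety is defined in codimension $1$.

Take Darboux coordinates $(x,y)$ at $\nu(p)$ such that the limiting
tangent space is transverse to the foliation $x=\mathrm{const}$. Near
$p$ we then have on $Z^\nu$
\begin{equation}\label{H}
dy_j=\sum_kH_{jk}\,dx_k,\qquad H_{jk}\text{ holomorphic}.
\end{equation}
In particular, $x$ is an immersion on $D$. Change the coordinates $x$
so that the image of $D$ is $\{x_1=0\}$, and change $y$ by the
cotangent lift. This preserves the foliation, so \eqref{H} still
holds.

The functions $x_2,\dots,x_n$ and a local equation $s$ of $D$ are
coordinates on $Z^\nu$. After moving $p$ and multiplying $s$ by a
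unit, we have
$$
x_1=s^e,\qquad e\geq1 .
$$
Where $s\neq0$, the variety $Z$ is locally a graph over the $x$-space.
Taylor expansion in $y$ gives, up to a sign fixed by conventions,
\begin{equation}\label{symb}
\sigma(f)=\sum_{|\alpha|=m}\frac1{\alpha!}\,
(\partial_y^\alpha f)\circ\nu\cdot\partial_x^\alpha,\qquad
\partial_{x_1}=\frac1{e\,s^{e-1}}\,\partial_s .
\end{equation}
Here $\partial_x^\alpha$ is a product in the symmetric algebra. If
$e=1$, then \eqref{symb} is holomorphic. Assume from now on that
$e\geq2$.

\subsection{Two nearby sheets.}
Let $\tau$ be the local automorphism of $Z^\nu$ that multiplies $s$ by
$\exp(2\pi i/e)$ and fixes $x_2,\dots,x_n$. It also fixes $x_1$. Put
$\Delta_j=y_j\circ\tau-y_j$.

\begin{lemma}\label{sheets}
After moving $p$, the function $\Delta_1$ does not vanish for
$s\neq0$, and
$$
\Delta_1=O(s^e),\qquad \Delta_j/\Delta_1=O(s^e)\quad(j\geq2).
$$
\end{lemma}

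\begin{proof}
By \eqref{H}, $\partial_sy_1=e\,s^{e-1}H_{11}$. So $y_1$ differs from
its value at $s=0$ by $O(s^e)$, and $\Delta_1=O(s^e)$.

Since $Z$ is Lagrangian, $\sum y_j\,dx_j=d\Phi$ near $p$ for a
holomorphic function $\Phi$. Put $R=\Phi\circ\tau-\Phi$. Then
$dR=\sum\Delta_j\,dx_j$, and $R$ vanishes on $D$. It is not
identically zero, for otherwise $\nu\circ\tau=\nu$, whereas $\nu$ is
injective off $D$.

After moving $p$, we have $R=s^k\cdot(\text{unit})$ with $k\geq1$.
Hence
$$
\Delta_1=\frac{\partial_sR}{e\,s^{e-1}}=s^{k-e}\cdot(\text{unit}),
\qquad
\Delta_j=\partial_{x_j}R=O(s^k)\quad(j\geq2).\qedhere
$$
\end{proof}

\begin{lemma}\label{schwarz}
Let $0\leq j\leq m$, and let $\partial^\beta$ be a partial derivative
of order $m-j$ in the variables $y_2,\dots,y_n$. Then
$(\partial_{y_1}^j\partial^\beta f)\circ\nu=O(s^{ej})$.
\end{lemma}

\begin{proof}
Fix a point $q$ near $p$ with $s(q)\neq0$, and put $P=\nu(q)$.
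Consider the constant vector field
$$
\xi=\partial_{y_1}+\sum_{k\geq2}b_k\,\partial_{y_k},\qquad
b_k=\Delta_k(q)/\Delta_1(q).
$$
The points $P$ and $\nu(\tau q)=P+\Delta_1(q)\,\xi$ are distinct
smooth points of $Z$. So $f$ vanishes to order at least $m$ at both.
Hence the function of one variable
$$
h(t)=(\partial^\beta f)(P+t\xi)
$$
has zeros of order at least $j$ at $t=0$ and at $t=\Delta_1(q)$. Write
$h=t^j(t-\Delta_1(q))^jh_1$.

The function $h$ is holomorphic and bounded on a disc, with radius and
bound independent of $q$. Since $\Delta_1(q)$ is small, the maximum
principle bounds $h_1(0)$ independently of $q$. By
Lemma~\ref{sheets},
\begin{equation}\label{xi}
(\xi^j\partial^\beta f)(P)=j!\,(-\Delta_1(q))^jh_1(0)=O(s^{ej}).
\end{equation}
This holds for all $j$ and all $\beta$ with $|\beta|=m-j$.

Now expand $\partial_{y_1}^j=(\xi-\sum b_k\partial_{y_k})^j$. Each
term of $(\partial_{y_1}^j\partial^\beta f)(P)$ is a constant times
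$j-r$ factors $b_k$ times some $(\xi^r\partial^{\beta'}f)(P)$ with
$|\beta'|=m-r$. By Lemma~\ref{sheets} and \eqref{xi}, such a term is
$O(s^{e(j-r)}s^{er})=O(s^{ej})$.
\end{proof}

\subsection{Proof of Theorem~\ref{D}.}
By \eqref{symb} and Lemma~\ref{schwarz}, the coefficients of the terms
of $\sigma(f)$ containing $\partial_s^j$ are
$O(s^{ej-(e-1)j})=O(s^j)$. So $\sigma(f)$ has no pole along $D$. In
fact, when $e\geq2$ it is a polynomial in $s\partial_s$ and
$\partial_{x_2},\dots,\partial_{x_n}$ with holomorphic coefficients.
As $D$ was arbitrary, $\sigma(f)\in S(Z)$.

The map $\sigma$ is multiplicative, so it extends to all non-zero
rational functions on $Y$. It identifies the associated graded ring of
$\C(Y)$ for $v_Z$ with the ring spanned by the homogeneous rational
functions on $T^*Z^\circ$.

(i) Let $x\in X$ be the image of $Z$. Every rational function on $Y$
is a ratio of two elements of $\OO_{X,x}$, and these are regular near
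$Z$. So every homogeneous rational function on $T^*Z^\circ$ is a ratio
of two elements of $S(Z)$.

(ii) Let $b\in B$ be the image of $Z$. The restriction of $v_Z$ to
$\C(B)$ is non-trivial, and its residue field has transcendence degree
at most $n-1$. The extension $\C(Y)/\C(B)$ has transcendence degree
$n$, so the extension of residue fields has transcendence degree at
most $n$. Since $k_{v_Z}$ has transcendence degree $2n-1$, both bounds
are attained. Therefore the leading terms $\sigma(f)$ with
$f\in\OO_{B,b}$ generate a subalgebra of $S(Z)$ of transcendence
degree $n$.

Near a smooth point of $Z$, choose Darboux coordinates in which
$Z=\{y=0\}$. If $f_1$ and $f_2$ have orders $m_1$ and $m_2$, then
$\{\sigma(f_1),\sigma(f_2)\}$ is the part of $\{f_1,f_2\}$ of degree
$m_1+m_2-1$ in $y$. Functions pulled back from $B$ Poisson commute, so
their leading terms do as well.\qed

\begin{thebibliography}{DEL}

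\bibitem[AV]{AV} E. Amerik and M. Verbitsky, \emph{Normal form of
bimeromorphically contractible holomorphic Lagrangian submanifolds},
arXiv:2311.04360.

\bibitem[Ba]{Ba} V. Batyrev, \emph{Non-Archimedean integrals and
stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc.
\textbf{1} (1999).

\bibitem[Be]{Be} A. Beauville, \emph{Symplectic singularities},
Invent. Math. \textbf{139} (2000).

\bibitem[BK]{BK} R. Bezrukavnikov and D. Kaledin, \emph{McKay
equivalence for symplectic resolutions of quotient singularities},
Proc. Steklov Inst. Math. \textbf{246} (2004).

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on
actions of algebraic groups}, Ann. of Math. \textbf{98} (1973).

\bibitem[BF]{BF} A. Buryak and B. Feigin, \emph{Generating series of
the Poincar\'e polynomials of quasihomogeneous Hilbert schemes}, in
Symmetries, Integrable Systems and Representations, Springer, 2013.

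\bibitem[dCM]{dCM} M. de Cataldo and L. Migliorini, \emph{The hard
Lefschetz theorem and the topology of semismall maps}, Ann. Sci.
\'Ecole Norm. Sup. \textbf{35} (2002).

\bibitem[DL]{DL} J. Denef and F. Loeser, \emph{Motivic integration,
quotient singularities and the McKay correspondence}, Compositio Math.
\textbf{131} (2002).

\bibitem[DEL]{DEL} R. Donagi, L. Ein and R. Lazarsfeld,
\emph{Nilpotent cones and sheaves on K3 surfaces}, Contemp. Math.
\textbf{207} (1997).

\bibitem[GK]{GK} V. Ginzburg and D. Kaledin, \emph{Poisson
deformations of symplectic quotient singularities}, Adv. Math.
\textbf{186} (2004).

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds:
basic results}, Invent. Math. \textbf{135} (1999).

\bibitem[IR]{IR} Y. Ito and M. Reid, \emph{The McKay correspondence
for finite subgroups of $SL(3,\C)$}, in Higher-dimensional complex
varieties (Trento, 1994), de Gruyter, 1996.

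\bibitem[K]{K} D. Kaledin, \emph{McKay correspondence for symplectic
quotient singularities}, Invent. Math. \textbf{148} (2002).

\bibitem[K2]{K2} D. Kaledin, \emph{Symplectic singularities from the
Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006).

\bibitem[Le]{Le} N. C. Leung, \emph{Lagrangian submanifolds in
hyperk\"ahler manifolds, Legendre transformation},
arXiv:math/0110330.

\bibitem[Na]{Na} H. Nakajima, \emph{Instantons on ALE spaces, quiver
varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994).

\bibitem[R]{R} M. Reid, \emph{McKay correspondence},
arXiv:alg-geom/9702016.

\bibitem[Ri]{Ri} U. Rie\ss, \emph{On the Chow ring of birational
irreducible symplectic varieties}, Manuscripta Math. \textbf{145}
(2014).

\bibitem[Se]{Se} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem[Ya]{Ya} T. Yasuda, \emph{Twisted jets, motivic measures and
orbifold cohomology}, Compositio Math. \textbf{140} (2004).

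\end{thebibliography}
\end{document}
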